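# Field Theory of Disordered Elastic Systems from First Principles: The Static Perturbation Series to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional renormalization group for pinned interfaces requires perturbation theory in a force correlator with a cusp. In equilibrium its graphs are ambiguous. The known β-function, which extends to three loops, relies on prescriptions or on continuity assumptions. We remove these assumptions at every order. For Gaussian disorder with a cusped correlator, we prove that all correlations of the renormalized force in the exact ground state, at ordered well positions, have an asymptotic expansion in integer powers of the disorder. The expansion holds in any dimension, uniformly in the volume and up to coinciding wells. Its coefficients follow from an explicit Feynman rule with no ambiguity. The rule yields the anomalous 2-loop and 3-loop terms of the β-function, and no supercusp appears at any order.

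## I. Introduction

An elastic interface in a random potential has a rough ground state and many metastable states. Zero-temperature perturbation theory in a smooth disorder correlator misses this physics, and reproduces to all orders the result for a random force. Fisher's functional renormalization group (FRG) [1] escapes this dimensional reduction because the renormalized force correlator $\Delta=-R''$ develops a cusp. The cusp reflects jumps of the ground state [2]. It also makes the Feynman rules ambiguous, since graphs contain $R'''(0)$, whose sign depends on the side from which zero is approached.

Le Doussal, Wiese and Chauve [3] fixed these "anomalous" graphs at two loops by requiring renormalizability and potentiality. For random bond disorder in $d=4-\epsilon$ this gave $\zeta=0.20829804\,\epsilon+0.006858\,\epsilon^2$. Several prescriptions led to the same theory, while two natural ones did not. They left open a derivation from first principles. They also left open whether higher orders contain fractional powers of the disorder, a possibility raised in [4].

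Le Doussal [5] then identified $R$ with the covariance of the ground-state energy in a displaced well, and wrote an exact hierarchy for its moments. Using matching through a thermal boundary layer [6], he obtained the β-function to four loops in $d=0$. For general $d$ he obtained two loops, under continuity assumptions. The highest order published for general $d$ is the 3-loop result of Wiese, Husemann and Le Doussal [7]. It combines consistency requirements with an exact RG, in which the expanded cumulants are evaluated at coinciding fields along non-crossing configurations. Rigorous results of a different kind exist for a particle in a Brownian or Markov force [8–10], and for roughness exponents in fractional Brownian potentials [11].

To our knowledge, it has not been shown that the resulting series describes the ground state. The hierarchy alone does not show it. Each step of the hierarchy costs a derivative of a correlation function at coinciding points, which is where shocks contribute. One needs independent information on the regularity of the exact correlations there.

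In this paper we supply that information and prove the expansion to all orders. The idea is to cut the random landscape along its own ground states. For a Brownian force the resulting pieces are independent. This is the many-site form of an argument of Bertoin [9], and it is consistent with the field-theoretic solution of the Brownian force model [12]. A general cusped force has a density with respect to the Brownian one. Inserting small pieces into the landscape then shows that the exact correlations are locally polynomial to any accuracy, and this closes the hierarchy.

The theorem concerns the expansion in a cusped bare correlator, which is the expansion from which the β-function is defined in [3]. We do not control the non-perturbative flow to $m\to0$ at fixed disorder. In particular, we do not prove that the $\epsilon$-series for $\zeta$ is asymptotic.

Section II states the theorem and the Feynman rule. Section III applies them to the β-function. Section IV contains the proof, with two lemmas deferred to the appendices. Sections III and IV can be read independently.

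## II. Model and perturbation theory

### A. Model

Let $\Lambda$ be a set of $N$ sites. The elastic matrix $M$ is symmetric, with $M_{xy}\le0$ for $x\ne y$ and $\sum_yM_{xy}\ge m^2>0$. Then $G=M^{-1}$ has non-negative entries and row sums at most $m^{-2}$. Long-range elasticity is allowed. By the *lattice model* we mean $M=-\nabla^2+m^2$ on $(\mathbb Z/L\mathbb Z)^d$, with $m\le1$.

For a well centered at $w\in\mathbb R^\Lambda$, set

$$
\mathcal H_w[u]=\frac1{2t}(u-w)\cdot M(u-w)+\sum_xV_x(u_x),\qquad \hat V(w)=\min_u\mathcal H_w[u]. \tag{1}
$$

Multiplying by $t$ shows that $t$ is the amplitude of the disorder.

The $F_x=V_x'$ are independent, centered, stationary Gaussian processes with covariance $\Delta(u-u')$. We assume that $\Delta$ is $C^\infty$ on $[0,\infty)$ and has a cusp,

$$
\sigma:=-\Delta'(0^+)=R'''(0^+)>0 .
$$

Here $\Delta=-R''$ and $R'(0)=0$. All derivatives at $0$ are taken from the right.

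We also assume that $\Delta$ is either integrable (random bond and random field disorder) or periodic. We fix a compact interval $J$, which in the periodic case is shorter than the period.

If $u(w)$ is the ground state, the renormalized force is

$$
\hat F_x(w)=\frac{\partial\hat V}{\partial w_x}=\frac1t\,[M(w-u(w))]_x=F_x(u_x(w)). \tag{2}
$$

### B. Ordered wells and main result

Write $w\preceq w'$ if $M(w'-w)\ge0$ in every component. This implies $w\le w'$. Uniform wells are always ordered. For $w_1\preceq\dots\preceq w_n$, equality allowed, define

$$
C_n(t;x_1,w_1;\dots;x_n,w_n)=\mathbb E\prod_{i=1}^n\hat F_{x_i}(w_i).
$$

At $t=0$, Wick's theorem gives

$$
C_n^{(0)}=\sum_{\text{pairings}}\ \prod_{(i<j)}\delta_{x_ix_j}\,\Delta(w_{j,x_i}-w_{i,x_i}).
$$

All arguments of $\Delta$ are non-negative, so $C_n^{(0)}$ is smooth on the closed ordered cone. The same holds for the functions defined recursively by

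$$
(k+1)\,C_n^{(k+1)}=-\frac12\sum_{i=1}^n\frac{\partial}{\partial w_{i,x_i}}\sum_{y,z}G_{yz}\,C^{(k)}_{n+1}(\dots;y,w_i;z,w_i;\dots). \tag{3}
$$

On the right, the $i$-th entry has been replaced by two entries in the same well.

**Theorem.** *For all $n$ and $K$ there are $c,t_0>0$ such that*

$$
\Big|C_n-\sum_{k=0}^Kt^kC_n^{(k)}\Big|\le c\,(t/m^2)^{K+1} \tag{4}
$$

*for $t\le t_0$, for all sites, and for all ordered wells with components in $J$.*

*For the lattice model with $t\le m^{400d}$, the constants depend neither on $L$ nor on $m$. The same bound then holds for the renormalized correlator*

$$
\Delta_{\rm eff}(W)=\sum_yC_2(t;x,0;y,W\mathbf 1),\qquad [0,W]\subset J .
$$

The exponent $400d$ is crude. Its purpose is to allow $m\to0$ together with $t$. The coefficient $C_n^{(k)}$ vanishes unless $n+k$ is even, and is of order $R^{(n+k)/2}$. Hence there are no fractional powers of the disorder.

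### C. Diagrammatics

To solve (3), treat the $V_x$ and their derivatives as non-commuting symbols. Define a formal series $\mathsf V(t,w)$ by

$$
\partial_t\mathsf V=-\frac12\sum_{y,z}G_{yz}\,\partial_y\mathsf V\,\partial_z\mathsf V,\qquad \mathsf V(0,w)=\sum_xV_x(w_x), \tag{5}
$$

keeping the order of all factors. Let $\langle\cdots\rangle$ denote Wick's theorem with the ordered contraction

$$
\langle V_x^{(a)}(u)\,V_y^{(b)}(u')\rangle=\delta_{xy}\,(-1)^aR^{(a+b)}(u'-u),\qquad u'\ge u .
$$

With $\mathsf F_x=\partial_x\mathsf V$, the averages $\langle\mathsf F_{x_1}(w_1)\cdots\mathsf F_{x_n}(w_n)\rangle$ satisfy (3) and its initial condition. They therefore equal $\sum_kt^kC_n^{(k)}$.

Iterating (5) produces trees, whose nodes we call points as in [3]. Each line is added at some time in $(0,t)$ and joins two subtrees. One subtree is written to the left of the other, and each order has weight $1/2$. Two points are first joined by the latest line on the path between them. This gives the following rule.

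1. Draw $n$ trees, the $i$-th with an external leg at $x_i$, and with the usual symmetry factors. Each line carries $-tG$. Pair the points in all possible ways. Each pair is a disorder vertex, and its position is summed over.
2. Give each line an independent uniform time and an independent random orientation. For a vertex joining two trees, the *left* point is the one in the tree of smaller index. For a *saturated* vertex, whose points lie in the same tree, the left point is designated by the orientation of the latest line on the path joining them.
3. Suppose the left point of a vertex at $z$ has $a$ legs and lies in tree $i$, while the right point has $b$ legs and lies in tree $j$. The vertex contributes $(-1)^aR^{(a+b)}(w_{j,z}-w_{i,z})$. Average the product over times and orientations.

A saturated vertex with an even number of legs does not depend on which point is left. An *odd* one carries a random sign. Every ambiguous graph is thus given by the average of a product of explicit signs.

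The rule also shows that $C_n^{(k)}$ and its derivatives are $O(m^{-2k})$, uniformly in $\Lambda$, because each tree is anchored at an external leg.

## III. Renormalization program

We consider the lattice model and absorb $t^2$ into $R$. The series for $\Delta_{\rm eff}$ is $-R_{\rm eff}''$, where $L^dR_{\rm eff}(W)$ is the sum of graphs with two trees and no external legs. The wells are $0$ and $W\mathbf 1$, and at least one *cross vertex* joins the trees. By [5], $R_{\rm eff}$ is the renormalized disorder of [3]. Terms independent of $W$ are dropped.

### A. Normal and anomalous graphs

Graphs without odd saturated vertices are those of the analytic theory. We call them normal. Reversing all orientations in one tree flips the sign of each of its odd vertices. An anomalous graph therefore contributes only if each tree contains an even number of them.

The constant $-R''(0)$ is the variance of a $u$-independent force $f$. Adding $f\cdot u$ to $V$ replaces $\mathsf V(w)$ by $\mathsf V(w-Gf)+f\cdot w-\frac12f\cdot Gf$. A common shift of all wells does not change the averages, so $f$ only adds a constant to $\Delta_{\rm eff}$. We may thus omit saturated vertices with two legs, provided $R''$ is replaced by $r$ in cross vertices. Here

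$$
r=R''(W)-R''(0),\qquad r'=R''',\qquad r''=R'''',\qquad \rho=R''''(0^+).
$$

### B. Graphs with two odd vertices

Consider one tree, and regard its points that belong to cross vertices as derivatives of a given potential $U$. Merge the two points of each saturated vertex, which closes one loop.

Suppose that a line ending on a saturated vertex is a bridge of the merged graph. It can be attached to either point of that vertex. The two choices have opposite signs, and the line lies on none of the paths in rule 2. Such graphs cancel.

Now let the tree have exactly two saturated vertices $A$ and $B$, both odd. The merged graph has two loops, and none of the legs of $A$ or $B$ is a bridge. Hence both vertices have three legs, and they are joined by three strands. Let the strands contain $n_1,n_2,n_3$ lines.

Splitting the vertices turns the strands into one path:

$$
A_1\ \overset{i}{\text{———}}\ B_2\ \overset{j}{\text{———}}\ A_2\ \overset{k}{\text{———}}\ B_1 .
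$$

The subscripts count legs, and $(i,j,k)$ is any of the six permutations of the strands. Each vertex contributes $\sigma s$, with $s=+1$ if its two-leg point is left and $s=-1$ otherwise.

If the latest line of the whole path lies in strand $j$, it decides both signs, and they are opposite. Otherwise the signs are independent. Therefore

$$
\overline{s_As_B}=-\frac{n_j}{n_1+n_2+n_3},\qquad \sum_{(i,j,k)}\overline{s_As_B}=-2 .
$$

The sum does not depend on the lengths of the strands, so the insertions of $U$ can be resummed. Including the symmetry factor $1/12$ and a minus sign for each strand, these graphs add up to

$$
\frac{\sigma^2}{6}\sum_{A,B}\mathcal G_{AB}^3,\qquad \mathcal G=\big(M+\mathrm{diag}\,U''(\bar u)\big)^{-1},\qquad \bar u=w-GU'(\bar u). \tag{6}
$$

This holds to all orders in $U$.

### C. 1-loop and 2-loop corrections

Define

$$
I_1=\sum_yG_{xy}^2,\qquad \Theta_{xy}=\sum_{A,B}G_{xA}G_{AB}^2G_{By},\qquad I_A=\Theta_{xx}.
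$$

At order $R^2$ there are no anomalous graphs. For non-uniform ordered wells the correction is $\frac12\sum_{x,y}G_{xy}^2\,r(W_x)r(W_y)$. Differentiating twice and setting $W=0$ gives

$$
\mathbb E\,\hat F_x(w)\hat F_y(w)=\Delta(0)\,\delta_{xy}-\sigma^2G_{xy}^2+O(R^3).
$$

This proves the form of the 2-point function proposed in [3].

At order $R^3$ the anomalous graphs are given by the term of (6) linear in $U$, which is $-\frac12\sigma^2I_A\sum_zU''_z$. The other tree is a single point, and there are two choices for which tree is which. Adding the normal graphs of [3], we obtain

$$
\delta^1R=\tfrac12I_1r^2,\qquad \delta^2R=I_A\,r\,(r'^2-\sigma^2)+\tfrac12I_1^2\,r^2r''. \tag{7}
$$

The constant left undetermined by the graphs in [3] is thus $\lambda=1$. Neither renormalizability nor potentiality has been used.

Let a dot denote $-m\partial_m$ at fixed bare disorder. Expressed through the renormalized disorder, the flow is

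$$
\dot R_{\rm eff}=\tfrac12\dot I_1r^2+(\dot I_A-I_1\dot I_1)\,r\,(r'^2-\sigma^2)+\beta_3+O(R^5). \tag{8}
$$

With dimensionally regularized integrals, the first two terms are the unrescaled β-function of [3].

### D. Absence of a supercusp

Equation (5) and translation invariance give

$$
L^d\,\partial_tR_{\rm eff}'(W)=\frac12\sum_x\Big[\big\langle\mathsf F_x(0)\;(\mathsf F\!\cdot\! G\mathsf F)(W)\big\rangle-\big\langle(\mathsf F\!\cdot\! G\mathsf F)(0)\;\mathsf F_x(W)\big\rangle\Big].
$$

At $W=0$ both terms are third moments of the force in a single well. For the exact ground state these moments vanish, by the symmetry $u\to-u$. By the theorem, so does each coefficient of their expansion. Hence $R_{\rm eff}'(0^+)=0$ to all orders.

These are polynomial identities in the $R^{(k)}(0^+)$. They hold for positive combinations of the correlators $e^{-\gamma|u|}$, whose derivatives up to any given order fill an open set. They therefore hold identically. It follows that the β-function contains no term linear in $W$, at any order.

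### E. 3-loop corrections

An anomalous graph of order $R^4$ has twelve derivatives and two odd vertices in the same tree. If a third vertex is saturated, it has at least four legs, and the only possible term is a multiple of $\sigma^2\rho\,r$.

Otherwise we need the part of (6) quadratic in $U$:

$$
\frac{\sigma^2}2\sum_{z,z'}\Big[U''_zU''_{z'}\Big(\Theta_{zz'}G_{zz'}+\sum_{A,B}G_{AB}G_{Az}G_{zB}G_{Az'}G_{z'B}\Big)+\Theta_{zz}U'''_zG_{zz'}U'_{z'}\Big].
$$

We contract it with the other tree, $-\frac12U'\cdot GU'$, and double the result. This gives

$$
\delta^3R\big|_{\rm anom}=-\sigma^2\big[(I_\Box+I_{\rm tet})\,r'^2+I_AI_1\,rr''+{\rm const}\cdot\rho\,r\big].
$$

Here $I_\Box=\sum_{z'}\Theta_{zz'}G_{zz'}^2$, and $I_{\rm tet}$ is the tetrahedron.

The normal term $r'^4$ comes from two paths of four points, with symmetry factor $1/4$. The inner points of each path are paired with the ends of the other. Two of the four pairings give $I_\Box$ and two give $I_{\rm tet}$. Its coefficient is therefore $\frac12(I_\Box+I_{\rm tet})$.

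Let $P_1=r^2/2$ and $P_A=r(r'^2-\sigma^2)$, and let $D$ be the derivative with respect to $R$. Eliminating the bare disorder gives

$$
\beta_3=\dot{(\delta^3R)}-\dot I_1\Big(DP_1[\delta^2R]+\tfrac12D^2P_1[\delta^1R,\delta^1R]\Big)-(\dot I_A-I_1\dot I_1)\,DP_A[\delta^1R].
$$

Write $\varphi=\delta^1R$ and $q=r'^2-\sigma^2+rr''$, so that $\varphi''-\varphi''(0)=I_1q$. Then

$$
\tfrac12D^2P_1[\varphi,\varphi]=\tfrac12I_1^2q^2,\qquad DP_A[\varphi]=I_1q\,(r'^2-\sigma^2)+2r\big(r'\varphi'''-\sigma\varphi'''(0)\big).
$$

The anomalous part of $DP_1[\delta^2R]$ is $-I_A\sigma^2rr''$ plus a multiple of $\sigma^2\rho\,r$. The coefficient of $\sigma^2rr''$ in $\beta_3$ is thus

$$
-(\dot I_AI_1+I_A\dot I_1)+\dot I_1I_A+\dot I_1I_1^2+(\dot I_A-I_1\dot I_1)I_1=0 .
$$

The terms $r'^4$ and $\sigma^2r'^2$ appear in the ratio $1:-2$. Section III D fixes the remaining coefficient, that of $\sigma^2\rho\,r$. We obtain

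$$
\beta_3=c_2\,(r'^4-2\sigma^2r'^2)+c_4\,r\,(r'^2r''-\sigma^2\rho)+(\text{normal terms containing }r^2), \tag{9}
$$

$$
c_2=\tfrac12(\dot I_\Box+\dot I_{\rm tet})-I_1\dot I_A+\tfrac12I_1^2\dot I_1 .
$$

Here $c_4$ is the coefficient of $rr'^2r''$ in the analytic theory. The anomalous terms in (9) are exactly those of Eq. (8) of [7].

As a check, for a single site one has $I_1=m^{-4}$, $I_A=I_1^2$ and $I_\Box=I_{\rm tet}=I_1^3$. Then $c_2/\dot I_1^3=3/32$, in agreement with [5].

## IV. Lifting the ambiguities: proof of the theorem

A quantity is called *negligible* if it is $O(t^A)$ for every $A$. Set $\eta=1/100$. In Sections IV B–IV E we assume

$$
N,\quad m^{-2},\quad \max_xM_{xx}\ \le\ t^{-\eta}. \tag{10}
$$

This holds for any fixed $M$ once $t$ is small. Under (10), no constant depends on $\Lambda$ or $M$. Large volumes are treated in Section IV F.

### A. Elementary properties of the ground state

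*Uniqueness.* The function $\hat V(w)-w\cdot Mw/2t$ is concave, so the minimizer is unique for almost every $w$. By stationarity the problem for $u-w$ has the same law for all $w$. This is the statistical tilt symmetry (STS). The minimizer is thus almost surely unique for each $w$.

*Monotonicity.* Since $M_{xy}\le0$ off the diagonal, $w\preceq w'$ implies

$$
\mathcal H_w[u\wedge u']+\mathcal H_{w'}[u\vee u']\le\mathcal H_w[u]+\mathcal H_{w'}[u'] .
$$

Hence $u(w)\le u(w')$, by the standard argument for submodular functions [13].

*A priori bound.* Let $\xi_x=\sup_u|F_x(u)|/(1+|u|)^{2/3}$. It has Gaussian tails for all the Gaussian forces used below. Suppose $|w_x|\le b$ for all $x$, and let $v=|u-w|$. Equation (2) and Young's inequality give $v\le tG[(1+b)\xi+\xi^3+v]$. For $t\le m^2/2$, iteration yields

$$
|u-w|\le\sum_{k\ge1}(tG)^k\big[(1+b)\xi+\xi^3\big]. \tag{11}
$$

All moments of $\hat F_x$ and of $(u_x-w_x)\,m^2/t$ are therefore bounded, uniformly in the volume. Under (10), $\max_x|u_x-w_x|\le t^{1-2\eta}$ outside an event of negligible probability.

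### B. The exact hierarchy

Fix ordered wells $w_i$ and sites $x_i$. Let $\kappa=2\max_xM_{xx}/m^2$, and let $e_x$ be the unit vector at $x$. We use the slice

$$
w_i(\lambda,s)=w_i+\sqrt t\,\big(i\kappa\lambda\mathbf 1+s_ie_{x_i}\big),\qquad (\lambda,s)\in T=\{|s_i|\le\lambda\le1\}.
$$

Its dimension does not depend on $N$. By the choice of $\kappa$,

$$
w_i(\lambda,s)=w_i+\delta_1+\dots+\delta_i,\qquad \delta_j\succeq0,\qquad |\delta_j|_\infty\le c\,t^{1/2-2\eta}. \tag{12}
$$

In particular, the wells remain ordered.

In each sample $\hat V$ is locally Lipschitz in $(t,w)$, and $\partial_t\hat V=-\frac12\hat F\cdot G\hat F$ for almost every $t$. Let $\phi$ be smooth, with compact support in the interior of $T$. In $\int\phi\prod_i\hat F_{x_i}$, integrate by parts once in each $s_i$, so that only factors $\hat V$ remain. Differentiate in time, keeping the slice fixed, and undo the integrations by parts in the undifferentiated factors. Averaging gives

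$$
\int_T\phi\,\big[C_n(t)-C_n^{(0)}\big]=\frac1{2\sqrt t}\sum_i\int_0^t\!dt'\!\int_T\partial_{s_i}\phi\sum_{y,z}G_{yz}\,C_{n+1}(t';\dots;y,w_i;z,w_i;\dots). \tag{13}
$$

The initial condition follows from (11). Equation (13) is the hierarchy of [5] in weak form. It is exact, and it involves no derivative of a correlation function.

### C. Cutting and pasting the landscape

Let $Q$ be the infinite measure under which $F_x=f_x+B_x$. Here $f$ has Lebesgue measure, and the $B_x$ are independent two-sided Brownian motions with $B_x(0)=0$ and variance $2\sigma$ per unit length.

Let $J'$ be a compact interval containing $J$ in its interior. In the periodic case we take it shorter than the period.

**Lemma 1** (Appendix A). *There is a Gaussian force $\tilde F$, equal to $F$ on $J'$ and with Brownian increments far from it, whose law is $e^{-X}Q$. The exponent is*

$$
X(F)={\rm const}+\sum_x\Big[\int g_1(u)F_x(u)^2\,du+\iint_{u<u'}g_2(u,u')F_x(u)F_x(u')\,du\,du'\Big],
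$$

*where $g_1$ and $g_2$ are smooth and compactly supported.*

The ground states for $F$ and $\tilde F$ coincide when both lie in $J'$. By (11), replacing $F$ by $\tilde F$ changes $C_n$ negligibly.

For $a=u(w)$, define the landscapes above and below the ground state by $B^\pm_x(v)=F_x(a_x\pm v)-F_x(a_x)$, for $v\ge0$. Together with $a$ they determine $F$, since $F(a)=M(w-a)/t$.

**Lemma 2** (Appendix B). *Under $Q$, the triple $(a,B^-,B^+)$ has distribution ${\rm const}\cdot da\otimes\mu^-\otimes\mu^+$. The $\mu^\pm$ are probability laws that do not depend on $w$.*

For $\delta=w'-w\succeq0$, the *piece* $\pi=(S,Y)$ is the part of the landscape between the two ground states:

$$
S=u(w')-u(w),\qquad Y_x(v)=B_x^+(v),\quad 0\le v\le S_x .
$$

By monotonicity, $S$ minimizes over $s\ge0$ the expression

$$
\frac{s\cdot Ms}{2t}-\frac{\delta\cdot Ms}{t}+\sum_x\int_0^{s_x}B_x^+(v)\,dv .
$$

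Thus $\pi$ and $B^+(w')$ are functions of $B^+(w)$ and $\delta$. The law $\nu_\delta$ of $\pi$ depends only on $\delta$.

In the same way, $\pi$ is a function of $B^-(w')$. Lemma 2, applied at $w'$, then shows that $B^+(w')$ is independent of $\pi$ and has law $\mu^+$. We may use Lemma 2 at either well because $da$ is invariant under $a\to a+S$.

Iterating, the pieces along any ordered chain of wells are independent of each other and of the two outer landscapes. In particular $\nu_{\delta+\delta'}=\nu_\delta*\nu_{\delta'}$, where pieces are composed by concatenation at each site.

Apply this to the chain $w_1\preceq w_1+\delta_1\preceq w_2+\delta_1\preceq w_2+\delta_1+\delta_2\preceq\cdots$. Removing every other piece leaves the decomposition for the original wells. This proves the following statement.

**Insertion identity.** *Let $F^\circ$ have distribution $Q$, with ground states $a_i$ in the wells $w_i$. Insert at each $a_i$ an independent piece $\pi_i$ of law $\nu_{\delta_i}$. In doing so, translate the landscape above $a_i$ by $S_i$ in position and by $Y_i(S_i)$ in force. The resulting $F$ again has distribution $Q$, and*

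$$
\hat F(w_i+\delta_1+\dots+\delta_i)=F^\circ(a_i)+\sum_{j\le i}Y_j(S_j). \tag{14}
$$

We call the following quantities, at each site, the *coordinates* of a piece:

$$
S,\qquad Y(S),\qquad \int_0^Sv^jY\,dv,\qquad \int_0^Sv^jY^2\,dv,\qquad \iint_{0<v<v'<S}v^jv'^{\,l}\,Y(v)Y(v')\,dv\,dv' .
$$

Assign weight one to each of $S$, $Y$, $v$ and $dv$.

**Lemma 3.** *(a) For $\delta$ as in (12), all $S_x$ and $\sup|Y_x|$ are at most $\tau=t^{1/6}$, outside an event of negligible $\nu_\delta$-probability. Their moments are bounded by powers of $1/t$.*

*(b) The $\nu_\delta$-average of a polynomial of weight $p$ in the coordinates is a polynomial in $\delta$ of degree at most $p$.*

*Proof.* (a) A landscape $f+B$ in the well $w$ is equivalent to the landscape $B$ in the well $y=w-tGf$. So $Q$ is proportional to $dy$ times Wiener measure. By Lemma 2, we may compute $\nu_\delta$ by conditioning on $a\in[0,1]^\Lambda$.

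On this event $|y-a|_\infty\le t\omega/m^2$, where $\omega=\max_x\sup_{[0,1]}|B_x|$. Conversely, by (11), with probability at least $1/2$ every $y\in[\sqrt t,1-\sqrt t]^\Lambda$ gives $a\in[0,1]^\Lambda$. The event therefore has mass at least $\frac12(1-2\sqrt t)^N\ge\frac14$.

The conditional law of $B$ thus has density at most $4(1+2t\omega/m^2)^N$ with respect to Wiener measure. By (10), this density is bounded in $L^2$, so negligible events remain negligible.

Applying (11) to the wells $y$ and $y+\delta$ gives the moment bounds. It also gives $S_x\le|\delta|_\infty+2t^{1-2\eta}\le t^{0.47}$, up to a negligible event. The Hölder norm of $B$ with exponent $2/5$ on a fixed interval is at most $t^{-\eta}$, again up to a negligible event. Hence $|Y_x|\le t^{0.178}\le\tau$.

(b) Let $P$ be homogeneous of weight $p\ge1$. Splitting the integrals at the junction of two pieces, as for iterated path integrals [14], gives

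$$
P(\pi\pi')=P(\pi)+P(\pi')+\sum_jP_j(\pi)P'_j(\pi').
$$

The weights of $P_j$ and $P_j'$ are positive and add up to $p$. Let $g(\delta)$ be the $\nu_\delta$-average of $P$. By induction on $p$, the difference $g(\delta+\delta')-g(\delta)$ is a polynomial in $\delta$ of degree less than $p$.

All $(p+1)$-fold differences of $g$ therefore vanish on the cone $\delta\succeq0$. The moment bound in (a) shows that $g$ is locally bounded. By Fréchet's characterization of polynomials [15], $g$ is a polynomial of degree at most $p$. ∎

### D. The exact correlations are locally polynomial

**Proposition.** *For all $n$ and $A$ there is a degree $D$ with the following property. On every slice, $C_n(t)$ is within $c\,t^A$ of a polynomial in $(\lambda,s)$ of degree at most $D$.*

*Proof.* On the space of $(F^\circ,\pi_1,\dots,\pi_n)$, consider the two probability measures

$$
\mathbb P=e^{-X(F)}\,Q\otimes\prod_i\nu_{\delta_i},\qquad \mathbb P^\circ=e^{-X(F^\circ)}\,Q\otimes\prod_i\nu_{\delta_i}.
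$$

Under $\mathbb P$, the landscape $F$ has the law of $\tilde F$. Under $\mathbb P^\circ$, the landscape $F^\circ$ has that law, and the pieces are independent of it. The two measures are related by $d\mathbb P=e^{-\delta X}d\mathbb P^\circ$, with $\delta X=X(F)-X(F^\circ)$.

Let $\Pi$ be the product over $i$ of the $x_i$-components of (14). Up to a negligible error, $C_n=\mathbb E_{\mathbb P}\,\Pi$ on the slice.

Let $J''$ be a compact interval containing $J'$ and the supports of $g_1$ and $g_2$, with a margin of one. We use two events:

- $\mathcal A$: all components of the $a_i$ lie in $J''$, and $|F_x^\circ|\le t^{-\eta}$ on $J''$ for all $x$.
- $\mathcal B$: all $S_{i,x}$ and $\sup|Y_{i,x}|$ are at most $\tau$.

The complement of $\mathcal A\cap\mathcal B$ is negligible under $\mathbb P^\circ$, by (11), Gaussian tail bounds and Lemma 3(a).

It is also negligible under $\mathbb P$. There, each piece is the part of $\tilde F$ between the ground states of two wells that differ by $\delta_i$. So (11) and the Hölder continuity of $\tilde F$ give $\mathcal B$, as in Lemma 3(a). On $\mathcal B$, the landscape $F^\circ$ is obtained from $F$ by translations of size at most $n\tau$, which gives $\mathcal A$. Hence

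$$
C_n=\mathbb E_{\mathbb P^\circ}\big[e^{-\delta X}\,\Pi;\ \mathcal A\cap\mathcal B\big]+\text{negligible}.
$$

At each site, $F$ consists of $n+1$ translated stretches of $F^\circ$ and of $n$ pieces. Split the integrals in $X(F)$ accordingly, and undo the translations by a change of variables. Taylor expand $g_1$ and $g_2$ in the shifts $S_j$ and in the variable $v$ along each piece.

On $\mathcal A\cap\mathcal B$ this expresses $\delta X$ as a polynomial in the coordinates of the pieces, without constant term. The coefficients depend only on $F^\circ$ and are $O(t^{-2\eta})$. The remainder at order $p$ is $O(N\tau^{p+1}t^{-2\eta})$.

In particular $|\delta X|\le cN\tau t^{-2\eta}\le t^{1/8}$, so the exponential can be expanded as well. Also $|\Pi|\le c\,t^{-n\eta}$. We conclude that on $\mathcal A\cap\mathcal B$,

$$
e^{-\delta X}\,\Pi=\mathcal P(F^\circ;\pi_1,\dots,\pi_n)+O(t^A).
$$

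Here $\mathcal P$ is a polynomial in the coordinates, whose weight is bounded in terms of $n$ and $A$. Its coefficients do not depend on the $\delta_i$, and their absolute sum is bounded by a power of $1/t$.

By Lemma 3(a) and the Cauchy–Schwarz inequality, dropping the restriction to $\mathcal B$ is a negligible change. The event $\mathcal A$ involves only $F^\circ$. By independence and Lemma 3(b), $\mathbb E_{\mathbb P^\circ}[\mathcal P;\mathcal A]$ is a polynomial of bounded degree in the $\delta_i$. These are linear in $(\lambda,s)$. ∎

### E. Closing the hierarchy

Let $E_n=C_n-\sum_{k\le K}t^kC_n^{(k)}$. Let $e_n(t;J)$ be the supremum of $|E_n|$ over sites and over ordered wells in $J$.

The truncated series is smooth, so by (12) it is also close to a polynomial on each slice. Hence $E_n(t)$ is within $c\,t^{K+1}$ of a polynomial of some fixed degree $D$.

The polynomials of degree at most $D$ form a finite-dimensional space. There is therefore a smooth $\phi$, supported in the interior of $T$, such that $p(0)=\int_T\phi\,p$ for all of them. At the original wells, which correspond to $(\lambda,s)=0$, this gives

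$$
E_n(t)=\int_T\phi\,E_n(t)+O(t^{K+1}).
$$

By (3), the truncated series satisfies (13) up to $O((t/m^2)^{K+1})$. Subtract the two identities, and use $\sum_{y,z}G_{yz}\le N/m^2\le t^{-2\eta}$. We obtain

$$
e_n(t;J)\le c\,t^{1/4}\sup_{t'\le t}e_{n+1}(t';J_1)+c\,(t/m^2)^{K+1}, \tag{15}
$$

where $J_1$ is any fixed, slightly larger admissible interval.

Condition (10) remains true for $t'\le t$, so (15) can be iterated along a finite sequence of nested intervals. After $4(K+1)$ steps we use the bound $e_{n'}\le c$, which follows from (11). The first term is then $O(t^{K+1})$. This proves (4) under assumption (10).

### F. Large volumes

Consider the lattice model with $t\le m^{400d}$. Let $\ell\ge\ell_0=(\ln t)^2/m^2$, and let $\Lambda'$ consist of the sites within distance $\ell$ of some $x_i$.

Let $u'$ be the ground state with $u'=w$ imposed outside $\Lambda'$. It is governed by the restriction of $M$ to $\Lambda'$, which satisfies our assumptions. Ordered wells remain ordered, because the deleted entries of $M$ are non-positive.

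Let $u^\pm$ be the ground states in $\Lambda'$ with boundary values $w\pm\ell$. They are the ground states for the wells $w\pm\ell h$, where $h$ solves $(-\nabla^2+m^2)h=0$ in $\Lambda'$ with boundary value $1$. The maximum principle gives

$$
h_x\le(1+m^2/2d)^{-\mathrm{dist}(x,\Lambda\setminus\Lambda')} .
$$

By (11), $|u-w|\le\ell$ on the boundary of $\Lambda'$, except with probability $O((t/\ell)^A)$ for every $A$. When this holds, monotonicity places both $u$ and $u'$ between $u^-$ and $u^+$. By STS, $\mathbb E(u^+-u^-)=2\ell h$.

Thus replacing $u$ by $u'$ changes $\hat F_{x_i}$ by $O((t/\ell)^A)$ in $L^1$. By (11) and Hölder's inequality, the same holds in every $L^p$.

The coefficients $C_n^{(k)}$ also change negligibly. Indeed, when $G$ is written as a sum over walks, only graphs containing a walk that leaves $\Lambda'$ are affected.

For $\ell=\ell_0$ and small $t$, the system $\Lambda'$ satisfies (10). This proves (4) uniformly in $L$ and $m$.

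It remains to treat the sum over $y$ in $\Delta_{\rm eff}$. For $\mathrm{dist}(x,y)>3\ell_0$, take $\ell$ to be one third of the distance. The two truncated forces are then independent and centered. These terms have a negligible sum, both in $\Delta_{\rm eff}$ and in each coefficient of its series.

There are $O(t^{-\eta})$ remaining terms. Apply (4) to them with $K+1$ in place of $K$. The extra coefficient, summed over $y$, is $O(m^{-2K-2})$ because its graphs are connected. This completes the proof. ∎

## V. Conclusion

We have derived the zero-temperature perturbation theory of a pinned interface with a cusped correlator directly from its ground state, at every order and in every dimension. Each ambiguous graph has a definite value, given by an elementary average of signs. The anomalous terms of [3] and [7] follow from this rule, and so does the absence of a supercusp. No fractional powers of the disorder occur.

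The proof uses the ordering of ground states, so it is restricted to a one-component displacement. It also starts from a correlator that already has a cusp. We have not treated the passage through the Larkin scale from smooth bare disorder, nor the convergence of the exact flow to its fixed point.

## Appendix A: Density with respect to the Brownian force

We work at one site. Choose a smooth, compactly supported $\chi$ with $0\le\chi\le1$, equal to $1$ exactly on $J'$. With an independent standard Brownian motion $B'$, set

$$
\tilde F=F\ \text{ on }J',\qquad d\tilde F=\chi\,dF+\sqrt{2\sigma(1-\chi^2)}\,dB' .
$$

The noise $d\tilde F$ has covariance $2\sigma(1+\mathcal K)$, where

$$
\mathcal K(u,u')=-\frac{1}{2\sigma}\,\chi(u)\,\Delta''(|u-u'|)\,\chi(u').
$$

Let $Z=\int\psi\tilde F$, with $\psi$ smooth, supported in $J'$, and $\int\psi=1$. The pair $(Z,d\tilde F)$ determines $\tilde F$. Under $Q$, this pair is distributed as Lebesgue measure times white noise.

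*Non-degeneracy.* We claim that $1+\mathcal K$ is invertible, and that $Z$ has positive variance given $d\tilde F$. If either claim failed, some linear functional of $\tilde F$ would vanish almost surely. It could not involve $B'$. We would thus have $\int F\,d\mu=0$ for a non-zero distribution $\mu$ supported in $J'$.

The Fourier transform of $\mu$ would then vanish on the spectrum of $F$. For integrable $\Delta$ the spectrum contains an interval, which is impossible for a non-zero entire function. For periodic $\Delta$, the cusp makes all but finitely many Fourier coefficients positive. Then $\mu$ would be a trigonometric polynomial vanishing on an arc, which is also impossible.

*Regularity.* Let $\tilde{\mathcal K}=\mathcal K(1+\mathcal K)^{-1}$. For every $j$,

$$
\tilde{\mathcal K}=\sum_{i=1}^{2j}(-1)^{i-1}\mathcal K^i+\mathcal K^j\tilde{\mathcal K}\mathcal K^j .
$$

Each $\mathcal K^i$ has a continuous, compactly supported kernel that is smooth on the closed half-planes $u\le u'$ and $u\ge u'$. The operator $\mathcal K$ gains two Sobolev derivatives, so the last kernel is as differentiable as we wish for large $j$. Hence $\tilde{\mathcal K}$ has the same properties as $\mathcal K$.

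*Density.* By the formula for equivalent Gaussian measures [16], the density of $d\tilde F$ with respect to white noise is proportional to

$$
\exp\Big(\frac1{4\sigma}\iint\tilde{\mathcal K}\,dF\,dF\Big),
$$

where the integral is a double Itô integral. Two integrations by parts bring the exponent to the form stated in Lemma 1.

Given $d\tilde F$, the variable $Z$ is Gaussian with mean $\int k\,d\tilde F$, where $2\sigma(1+\mathcal K)k=\chi\,(\psi*\Delta')$. The function $k$ is compactly supported, and it is smooth because $\mathcal K$ gains derivatives. The conditional density contributes to $X$ a multiple of $\big(\int(\psi+k')F\big)^2$, which is again of the stated form. ∎

## Appendix B: Splitting at the ground state

Replace $B_x$ by a two-sided Lévy process $B_x^\varepsilon$. It has slope $2\sigma/\varepsilon$, and jumps of size $-\varepsilon$ at rate $2\sigma/\varepsilon^2$. The potential then has concave kinks, at which no minimum can lie. The ground state $a$ therefore satisfies

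$$
f=M(w-a)/t-B^\varepsilon(a).
$$

The right side is piecewise affine in $a$, with constant Jacobian. The ground state is unique for almost every $f$. For a bounded continuous $\Psi$ with compact support in $a$, a change of variables gives

$$
\int df\;\mathbb E\,\Psi(a,B^-,B^+)=\det\Big(\frac Mt+\frac{2\sigma}\varepsilon\Big)\int da\;\mathbb E\big[\Psi;\ \mathcal E(s)\ge0\ \text{for all }s\big]. \tag{B1}
$$

On the right $a$ is deterministic, and

$$
\mathcal E(s)=\frac{s\cdot Ms}{2t}+\sum_x\int_0^{s_x}\big[B_x^\varepsilon(a_x+v)-B_x^\varepsilon(a_x)\big]\,dv .
$$

Write $s=s_+-s_-$, with $s_\pm\ge0$ of disjoint supports. Then

$$
\mathcal E(s)=\mathcal E(s_+)+\mathcal E(-s_-)-\frac{s_+\cdot Ms_-}{t}\ \ge\ \mathcal E(s_+)+\mathcal E(-s_-).
$$

The event in (B1) is thus the intersection of two events. One concerns $s\ge0$ and depends only on $B^+$. The other concerns $s\le0$ and depends only on $B^-$.

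At a deterministic $a$, the landscapes $B^+$ and $B^-$ are independent, and their laws do not depend on $a$. Hence (B1) has the form $c_\varepsilon\,da\otimes\mu_\varepsilon^-\otimes\mu_\varepsilon^+$, with no dependence on $w$.

Now let $\varepsilon\to0$. By the invariance principle, we can couple the processes so that $B^\varepsilon\to B$ locally uniformly. Doob's inequality on dyadic intervals bounds $\mathbb E\,\xi_x^2$ uniformly in $\varepsilon$. By (11), the ground states are tight. For almost every $f$ they converge in probability to the unique ground state for $B$.

Since $a$ is confined to a compact set, only values $|f_x|\le c+\sup|B_x^\varepsilon|$ contribute, with the supremum taken over a fixed interval. These suprema have uniformly bounded moments. The left side of (B1) therefore converges to the corresponding finite integral under $Q$.

The limit measure is non-zero, because $Q$ is. So $c_\varepsilon$ tends to a positive constant, the marginals $\mu_\varepsilon^\pm$ converge, and the limit has the product form stated in Lemma 2. ∎
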